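\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rough}[theorem]{Rough Classification}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\st}{\sigma^{\mathfrak{t}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A short proof of the classification of\\
symplectic two-torus actions on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
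\maketitle

\begin{abstract}
We give a short proof of Pelayo's classification, up to equivariant
symplectomorphism, of the effective symplectic actions of a $2$-torus on
compact connected $4$-manifolds. It includes the explicit models and the
uniqueness of the invariants. Two manifolds with the same invariants are
compared directly, by a gauge transformation or by parallel transport.
The classification theorems of Delzant and of Duistermaat--Pelayo, on which
the original proof rests, are not used.

The same argument classifies the actions of $(2n-2)$-tori on
$2n$-manifolds that have a symplectic orbit of dimension $2n-2$.
\end{abstract}

\section{Introduction}

Delzant \cite{De} showed that an effective Hamiltonian action of an
$n$-torus on a compact connected symplectic $2n$-manifold is determined by
its momentum polytope. For $n=2$, Pelayo \cite{Pe} classified all effective
symplectic actions, Hamiltonian or not. The purpose of this paper is to give
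a short proof of his theorem. Here is one of its consequences.

\begin{theorem}[Pelayo] \label{sample}
Let a $2$-torus act effectively and symplectically on a compact connected
symplectic $4$-manifold $M$. If the action is not Hamiltonian and some
stabilizer is infinite, then $M$ is equivariantly symplectomorphic to a
product $\T^2\times S^2$, on which one circle translates $\T^2$ and a
complementary circle rotates $S^2$.
\end{theorem}

The full result is Theorem \ref{main}. In outline it reads as follows.

\begin{rough}[Pelayo]
An effective symplectic action of a $2$-torus $T$ on a compact connected
symplectic $4$-manifold $M$ is of exactly one of four types.
\begin{itemize}
\item[\rm 1)] It is toric, and is determined by its momentum polygon.
\item[\rm 2)] It is the action on $\T^2\times S^2$ just described.
\item[\rm 3)] It is free with Lagrangian orbits, and is determined by a
lattice in $\ft^*$, a Chern class and a holonomy class.
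\item[\rm 4)] Its orbits are symplectic, and it is determined by the form on
the orbits, the signature and area of the orbisurface $M/T$, and a monodromy
class.
\end{itemize}
\end{rough}

For the first three types, Pelayo quotes Delzant's theorem and specializes
the classification of actions with coisotropic orbits \cite{DP}. That work
constructs a connection with prescribed singularities along the non-free
orbits, integrates a distribution to obtain toric submanifolds, and assembles
$M$ as a bundle of toric manifolds over a nilmanifold. For the fourth type he
develops path lifting and monodromy for orbifold bundles, determines the
geometric automorphisms of orbifold homology, and applies an orbifold version
of Moser's theorem.

We do not extract a model from a given manifold. We take two manifolds with
the same invariants and write down an isomorphism between them. There are
three points.
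\begin{itemize}
\item If the orbits are isotropic, then $M/T=\Delta/P$, where
$\Delta\subset\ft^*$ is convex and $P$ is a discrete group of translations.
Types 1), 2), 3) are the cases in which $P$ has rank $0$, $1$, $2$.
\item Ranks $0$ and $1$ have a single proof. Local isomorphisms can be glued
because $M/T$ has no second cohomology, and a gauge transformation removes
the resulting error in the symplectic form.
\item In types 3) and 4) the symplectic form is expressed through a
connection, and the isomorphism is parallel transport. In type 4) we first
delete the non-free orbits. The holonomy around such an orbit determines its
neighborhood, so the isomorphism extends across it. Orbifold covers are
needed only to write down the models.
\end{itemize}
Only textbook results are quoted, and they are stated where they are used.
The main ones are the local normal forms at an orbit, Whitney's theorem on
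even functions, the Hopf--Rinow theorem, Moser's theorem on surfaces, and the
realization of $\mathrm{Sp}(2g,\Z)$ by surface diffeomorphisms. The statement
in the 2006 preprint of \cite{Pe} needs two small repairs, which are explained
in Remark \ref{repairs}.

Section 2 describes the orbit space. Section 3 treats isotropic orbits and
Section 4 treats symplectic orbits. Section 5 states the classification and
collects the pieces of its proof.

The devices that we combine have earlier sources. The invariants, the models,
the flat connection of Section \ref{flat}, and the idea of moving a curve
across a cone point inside an annulus come from \cite{DP,Pe}. The shape of the
orbit space is known in all dimensions from Benoist \cite{Be} and \cite{DP};
we obtain it by the shortest path argument of Condevaux--Dazord--Molino
\cite{CDM}, see also Bjorndahl--Karshon \cite{BK}. Lemma \ref{gauge}(a) is a
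special case of a theorem of Haefliger and Salem \cite{HS}. The gluing
argument of Proposition \ref{boundary} goes back to Duistermaat \cite{Du},
Delzant \cite{De} and Lerman--Tolman \cite{LT}. The closest work is that of
Karshon and Lerman \cite{KL}, who classify Hamiltonian toric manifolds over a
given orbit space by its second cohomology. Mol \cite{Mo} extends this to
Hamiltonian actions of symplectic torus bundles. The contribution of the
present paper is to reduce Pelayo's whole theorem to these few devices. The
later accounts known to us, such as \cite{Pe2,HK}, quote \cite{DP,Pe} for the
classification.

\section{The orbit space}

Throughout, $T$ is a $2$-torus with Lie algebra $\ft$ and integral lattice
$T_{\Z}=\ker\exp$. A \emph{$T$-manifold} is a compact connected symplectic
$4$-manifold $(M,\sigma)$ with an effective symplectic action of $T$. An
\emph{isomorphism} is an equivariant symplectomorphism. We write
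$\pi\colon M\to B=M/T$ for the orbit map, and use the same letter for a form
and for its pullback under a projection. Homology has integer coefficients.

Recall the slice theorem \cite[Th.\,2.4.1]{DK}. If $W$ is a small submanifold
through $x$, invariant under the stabilizer $T_x$ and complementary to the
orbit, then $[t,w]\mapsto t\cdot w$ is an open embedding
$T\times_{T_x}W\to M$. Here $T_x$ acts faithfully on $W$. Indeed, an element
that fixes $W$ fixes an open subset of $M$, and hence all of $M$, since it is
an isometry of an invariant metric.

\subsection{The symplectic form on the orbits}

Define a $\ft^*$-valued $1$-form $\alpha$ on $M$ by
\[
\langle\alpha,X\rangle=-\mathrm{i}_{X_M}\sigma,\qquad X\in\ft .
\]
It is invariant because $T$ is abelian. Cartan's formula shows that it is
closed, and then that
$\dd(\mathrm{i}_{Y_M}\mathrm{i}_{X_M}\sigma)
=\mathrm{L}_{Y_M}\mathrm{i}_{X_M}\sigma=0$. So
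\[
\st(X,Y):=\sigma(X_M,Y_M)
\]
is constant on $M$. Since $\ft$ is a plane, either $\st=0$, and all orbits are
isotropic, or $\st$ is non-degenerate.

\subsection{Connections and holonomy}

Let $E\to S$ be a principal $T$-bundle over a connected surface. A connection
is an invariant $\ft$-valued $1$-form $\theta$ on $E$ with $\theta(X_E)=X$.
The curvature $\dd\theta$ is a form on $S$, and so is the difference of two
connections. The horizontal lift of a loop $\ell$ runs from $x$ to
$\hol(\ell)\cdot x$, where $\hol(\ell)\in T$ does not depend on $x$. Writing
$\theta$ in a local trivialization gives the two familiar rules:
\begin{itemize}
\item[(H1)] Adding a $\ft$-valued $1$-form $\beta$ on $S$ to $\theta$
multiplies $\hol(\ell)$ by $\exp(-\int_\ell\beta)$.
\item[(H2)] If $\ell$ bounds a singular disk $D$, then
$\hol(\ell)=\exp(-\int_D\dd\theta)$.
\end{itemize}
In particular the holonomy of a flat connection is a homomorphism
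$H_1(S)\to T$.

\begin{lemma} \label{transport}
Let $(E,\theta)$ and $(E',\theta')$ be principal $T$-bundles with connection
over $S$. Suppose that $\dd\theta=\dd\theta'$, and that the holonomies agree
on a set of loops which generates $H_1(S)$. Then there is a bundle isomorphism
$\Phi\colon E\to E'$ over the identity with $\Phi^*\theta'=\theta$. It is
unique up to a constant element of $T$.
\end{lemma}

\begin{proof}
The equivariant maps $E_p\to E'_p$, for $p\in S$, form a principal $T$-bundle
over $S$. Parallel transport gives it a connection with curvature
$\dd\theta'-\dd\theta=0$ and holonomy $\hol'\cdot\hol^{-1}$, which is trivial.
The maps $\Phi$ are its horizontal sections.
\end{proof}

\subsection{Isotropic orbits: from local to global}

In this subsection $\st=0$. A basis $X_1,X_2$ of $T_{\Z}$ identifies $T$ with
$\mathrm{U}(1)^2$, which acts on $\C^2$. We scale the standard symplectic form
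of $\C^2$ so that $\langle\alpha,X_j\rangle=\dd|z_j|^2$.

\begin{lemma} \label{normalform}
Let $x\in M$ and $k=\dim T_x$. There are $k$ vectors $X_j$, $1\le j\le k$,
which form part of a basis of $T_{\Z}$ and have the following property. For
every completion of them to a basis, a neighborhood of $T\cdot x$ is
isomorphic to a neighborhood of the orbit
\[
\{z_j=0 \text{ for } j\le k,\ \ |z_j|=1 \text{ for } j>k\}\subset\C^2,
\]
by a map which matches the two orbits.
\end{lemma}

\begin{proof}
The closed form $\alpha$ vanishes on the orbit, so the action is Hamiltonian
on a tube around it. Put $H=T_x$. The normal form theorem of Marle and
Guillemin--Sternberg \cite{Ma,GS} says that a neighborhood of the orbit is
isomorphic to a neighborhood of the zero section in the reduced space
$(\mathrm{T}^*T\times V)/\!/H$, for some unitary representation $V$ of $H$.
Counting dimensions gives $V=\C^k$. Since $H$ is abelian and acts faithfully
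on $V$, it is a $k$-dimensional closed subgroup of $\mathrm{U}(1)^k$. Thus
$H=\mathrm{U}(1)^k$. Let the $X_j$ generate its coordinate circles. A
completion to a basis splits $T$ as $H\times\mathrm{U}(1)^{2-k}$, and turns
the model into $\C^k\times(\mathrm{T}^*S^1)^{2-k}$. Finally, polar coordinates
identify a neighborhood of the zero section in $\mathrm{T}^*S^1$ with a
neighborhood of the unit circle in $\C$.
\end{proof}

So a local primitive of $\alpha$ that vanishes at $x$ identifies a
neighborhood of $\pi(x)$ in $B$ with a neighborhood of $0$ in the cone
\begin{equation} \label{cone}
\{\zeta\in\ft^* \mid \langle\zeta,X_j\rangle\ge0 \text{ for } j\le k\}.
\end{equation}
These charts differ locally by translations. They make $B$ a surface with
corners, on which $\alpha$ is a closed coframe. The map $\pi$ is smooth, and
the action is free exactly over the interior of $B$. A \emph{Delzant polygon}
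is a compact convex polygon whose primitive inward normals at each vertex form
a basis of $T_{\Z}$.

\begin{prop} \label{convex}
The periods of $\alpha$ on $B$ form a discrete subgroup $P\subset\ft^*$. There
is a closed convex $P$-invariant set $\Delta\subset\ft^*$, unique up to
translation, such that $(B,\alpha)\cong(\Delta/P,\dd\zeta)$. According as $P$
has rank $0$, $1$ or $2$, the set $\Delta$ is a Delzant polygon, a strip
parallel to $P$, or all of $\ft^*$.
\end{prop}

\begin{proof}
Fix a Euclidean norm on $\ft^*$. The charts make the universal cover
$\widetilde B$ a locally compact length space, which is complete because $B$
is compact. In such a space any two points are joined by a shortest path
(Hopf--Rinow, \cite[I.3.7]{BH}). Let $\phi\colon\widetilde B\to\ft^*$ be a
primitive of $\alpha$. It maps a neighborhood of each point isometrically onto
a convex set, so it maps each shortest path to a straight segment of the same
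length. Hence $\phi$ preserves distances, and its image $\Delta$ is convex and
closed.

The deck transformations become the translations of $\Delta$ by the periods of
$\alpha$. So $P$ is discrete and $B=\Delta/P$. By convexity $\Delta$ is
invariant under the linear span of $P$, and it is compact modulo this span.
With (\ref{cone}) this gives the three shapes.
\end{proof}

\subsection{Symplectic orbits: a flat connection} \label{flat}

In this subsection $\st$ is non-degenerate. Define a $\ft$-valued $1$-form
$\theta$ and a $2$-form $\nu$ by
\begin{equation} \label{split}
\st(X,\theta(v))=\sigma(X_M,v),\qquad
\sigma(v,w)=\st(\theta(v),\theta(w))+\nu(v,w).
\end{equation}
Like $\alpha$, the form $\theta$ is closed and invariant. It satisfies
$\theta(X_M)=X$, so all stabilizers are finite and all orbits are symplectic.
The form $\nu$ is invariant and $\mathrm{i}_{X_M}\nu=0$. It is non-degenerate
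on $\ker\theta$, which is the symplectic orthogonal of the orbit.

Let $q\in T$ have finite order $o$, and let $D\subset\C$ be a disk centered at
$0$. Let $q$ act on $D$ by the rotation through $2\pi/o$, and give
$Y_q=T\times_{\langle q\rangle}D$ the form $\st+\dd x\wedge\dd y$.

\begin{lemma} \label{tube}
Every orbit has a neighborhood isomorphic to some $Y_q$, with the given orbit
at the center. The holonomy of $\theta$ along a positive loop around the
center of $D/\langle q\rangle$ is $q$.
\end{lemma}

\begin{proof}
Near a point $x$ write $\theta=\dd\varphi$ with $\varphi(x)=0$. Then $\varphi$
is a $T_x$-invariant submersion, and $\varphi^{-1}(0)$ is a $T_x$-invariant
symplectic surface transverse to the orbit. By the equivariant Darboux theorem
\cite[\S22]{GS2}, a neighborhood of $x$ in this surface is a standard disk $D$
on which $T_x$ acts by rotations. The action on $D$ is faithful, so $T_x$ is
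generated by an element $q$ as above. The embedding $T\times_{T_x}D\to M$ of
the slice theorem pulls $\theta$ back to $\dd t$ and $\nu$ back to
$\dd x\wedge\dd y$, so it is symplectic by (\ref{split}). The circular arc in
$D$ from $z$ to $q\cdot z$ is horizontal, and covers a positive loop once.
\end{proof}

Thus $B$ is a closed connected orbisurface, oriented by the area form $\nu$.
It has finitely many cone points, which are the non-free orbits. We make the
underlying surface smooth by using $z^o$ as a coordinate at a cone point of
order $o$. Over the complement $B^\circ$ of the cone points, $\pi$ is a
principal bundle $M^\circ\to B^\circ$ with flat connection $\theta$. Let
$\mu\colon H_1(B^\circ)\to T$ be its holonomy.

\section{Classification: isotropic orbits}

In this section $\st=0$. For a $\ft$-valued $1$-form $\beta$ we write
\[
\langle\alpha\wedge\beta\rangle(v,w)
=\langle\alpha(v),\beta(w)\rangle-\langle\alpha(w),\beta(v)\rangle .
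\]

\subsection{Gauge transformations}

A smooth map $h$ from an open set $U\subset B$ to $T$ has a $\ft$-valued
differential $\dd h$. It defines an equivariant diffeomorphism
$\hat h(x)=h(\pi(x))\cdot x$ of $\pi^{-1}(U)$.

\begin{lemma} \label{gauge}
\begin{itemize}
\item[\rm (a)] Every equivariant diffeomorphism of $\pi^{-1}(U)$ which
preserves each orbit equals $\hat h$ for a unique smooth $h\colon U\to T$.
\item[\rm (b)] $\hat h^*\sigma=\sigma+\langle\alpha\wedge\dd h\rangle$.
\item[\rm (c)] A $2$-form on $B$ is exact if and only if it equals
$\langle\alpha\wedge\dd f\rangle$ for a smooth $f\colon B\to\ft$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The action is free on a dense set, so $h$ is unique. It therefore suffices
to construct $h$ locally, in the model of Lemma \ref{normalform}. Let
$\psi=(\psi_1,\psi_2)$ be the diffeomorphism, and restrict it to the points
$(r_1,r_2)$ of $\R^2\subset\C^2$. By equivariance under $\{\pm1\}^2$, the
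function $\psi_j$ is odd in $r_j$ and even in the other variable. So
$\psi_j/r_j$ is smooth and even in each variable. By Whitney's theorem
\cite{Wh} (see also \cite{Sch}), such a function is a smooth function $u_j$ of
$(r_1^2,r_2^2)$. Since $\psi$ preserves orbits, $|u_j|=1$. Put $h=(u_1,u_2)$.
Then $\psi=\hat h$ on $\R^2$, which meets every orbit, and hence everywhere.

(b) Up to the action of an element of $T$, the differential of $\hat h$ is
$v\mapsto v+(\dd h(v))_M$. Substitute this in $\sigma$ and use $\st=0$.

(c) Since $\alpha$ is a coframe, the $1$-forms on $B$ are the forms
$-\langle\alpha,f\rangle$. Since $\alpha$ is closed, the differential of such
a form is $\langle\alpha\wedge\dd f\rangle$.
\end{proof}

\subsection{Uniqueness: non-free case}

\begin{prop} \label{boundary}
Let $M$ and $M'$ be $T$-manifolds with isotropic orbits and with the same pair
$(\Delta,P)$. If $P$ has rank $0$ or $1$, then $M$ and $M'$ are isomorphic.
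\end{prop}

\begin{proof}
Identify both orbit spaces with $B=\Delta/P$. This is a convex polygon or a
closed annulus. Hence every principal $T$-bundle over $B$ is trivial, and
every $2$-form on $B$ is exact.

By (\ref{cone}), the vectors that Lemma \ref{normalform} attaches to a point
$p\in B$ are the primitive inward normals of the edges through $p$. So $M$ and
$M'$ have the same local model over $p$. The resulting local isomorphism
preserves $\alpha$ and fixes $p$, so it covers the identity near $p$. We
obtain an open cover $\{U_i\}$ of $B$ and isomorphisms
$\Phi_i\colon\pi^{-1}(U_i)\to\pi'^{-1}(U_i)$ over the identity.

By Lemma \ref{gauge}(a), $\Phi_i=\Phi_j\circ\hat h_{ij}$ for a smooth
$T$-valued cocycle $h_{ij}$. The bundle defined by this cocycle is trivial, so
$h_{ij}=h_jh_i^{-1}$ for smooth maps $h_i\colon U_i\to T$. The maps
$\Phi_i\circ\hat h_i$ then glue to an equivariant diffeomorphism
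$\Phi\colon M\to M'$. By Lemma \ref{gauge}(b),
\[
\Phi^*\sigma'-\sigma=\langle\alpha\wedge\dd h_i\rangle\quad\text{over }U_i .
\]
The right-hand sides define a smooth $2$-form on $B$. By Lemma \ref{gauge}(c)
it equals $\langle\alpha\wedge\dd f\rangle$ for some $f\colon B\to\ft$.
Replacing each $h_i$ by $h_i\,\ee^{-f}$ makes $\Phi$ symplectic.
\end{proof}

\subsection{Free case: the holonomy invariant}

\begin{definition} \label{laglist}
A \emph{Lagrangian list} for $T$ consists of the following.
\begin{itemize}
\item[1)] A discrete cocompact subgroup $P\subset\ft^*$.
\item[2)] An antisymmetric bilinear map $c\colon\ft^*\times\ft^*\to\ft$ with
$c(P\times P)\subset T_{\Z}$.
\item[3)] An element $[\tau]$ of $\mathcal T=\Hom_c(P,T)/\exp\mathcal A$.
\end{itemize}
Here $\Hom_c(P,T)$ is the set of maps $\tau\colon P\to T$ such that
\begin{equation} \label{tau}
\tau_{\zeta'}\,\tau_\zeta=\tau_{\zeta+\zeta'}\,\ee^{c(\zeta',\zeta)/2}.
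\end{equation}
The space $\mathcal A$ consists of the restrictions to $P$ of the maps
$c(\cdot,\eta)+A$, where $\eta\in\ft^*$ and $A\colon\ft^*\to\ft$ is linear and
symmetric, that is, $\langle\zeta,A\zeta'\rangle=\langle\zeta',A\zeta\rangle$.
The group $\exp\mathcal A$ acts by pointwise multiplication.
\end{definition}

In \cite{Pe} the cyclic sum of $\langle\zeta,c(\zeta',\zeta'')\rangle$ is also
required to vanish. This is automatic, since that sum is an alternating
$3$-form on a plane.

Suppose now that the period group $P$ of $M$ has rank $2$. Then $M$ is a
principal bundle over the torus $B=\ft^*/P$, with Lagrangian fibers. Each de
Rham class on $B$ contains exactly one constant form. The class of the
curvature does not depend on the connection; let $-c$ be the constant form in
it. Call a connection $\theta$ \emph{adapted} if
\begin{equation} \label{adapted}
\dd\theta=-c,\qquad \sigma=\langle\alpha\wedge\theta\rangle .
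\end{equation}
For an adapted $\theta$, a point $p\in B$ and $\zeta\in P$, let $\tau_\zeta$
be the holonomy of the loop $s\mapsto p+s\zeta$, $0\le s\le1$.

\begin{lemma} \label{holinv}
Adapted connections exist. As $(\theta,p)$ varies, the maps $\tau$ fill exactly
one element $[\tau]$ of $\mathcal T$, and $(P,c,[\tau])$ is a Lagrangian list.
\end{lemma}

\begin{proof}
We regard a linear map $A\colon\ft^*\to\ft$ as a constant $\ft$-valued
$1$-form on $B$. Every constant $2$-form can be written as
$\langle\alpha\wedge A\rangle$, and this form vanishes exactly when $A$ is
symmetric.

Choose a connection with $\dd\theta=-c$. The form
$\sigma-\langle\alpha\wedge\theta\rangle$ is invariant and is annihilated by
each $X_M$, so it is a $2$-form on $B$. It is the sum of a constant form and
an exact form. By Lemma \ref{gauge}(c) it therefore equals
$\langle\alpha\wedge(A+\dd f)\rangle$ for some $A$ and $f$. Then
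$\theta+A+\dd f$ is adapted.

Rule (H2), applied to the triangle with vertices $p$, $p+\zeta'$,
$p+\zeta'+\zeta$, gives (\ref{tau}). Exchanging $\zeta$ and $\zeta'$ in
(\ref{tau}) gives $\ee^{c(\zeta',\zeta)}=1$, which is the integrality of $c$.

Rule (H2), applied to the parallelogram at $p$ with sides $\zeta$ and $\eta$,
shows that moving $p$ to $p+\eta$ multiplies $\tau_\zeta$ by
$\ee^{-c(\zeta,\eta)}$. Any other adapted connection is $\theta+A+\dd f$ with
$\langle\alpha\wedge(A+\dd f)\rangle=0$, and integration over $B$ shows that
$A$ is symmetric. Conversely, $\theta+A$ is adapted for every symmetric $A$.
By (H1), these changes multiply $\tau_\zeta$ by $\ee^{-A\zeta}$. So the maps
$\tau$ fill exactly one orbit of $\exp\mathcal A$.
\end{proof}

We call $(P,c,[\tau])$ the \emph{list of $M$}. By its construction it is
invariant under isomorphisms.

\subsection{Free case: uniqueness and existence}

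\begin{prop} \label{lagunique}
Two $T$-manifolds with the same Lagrangian list are isomorphic.
\end{prop}

\begin{proof}
By Lemma \ref{holinv} we may choose $(\theta,p)$ and $(\theta',p')$ which give
the same map $\tau$. Identify the two orbit spaces by the translation that
takes $p$ to $p'$. Lemma \ref{transport} gives a bundle isomorphism which
matches $\theta$ with $\theta'$. It also matches $\alpha$ with $\alpha'$, so it
is symplectic by (\ref{adapted}).
\end{proof}

Given a Lagrangian list, let $G=T\times\ft^*$ be the group with product
\[
(t,\zeta)\,(t',\zeta')=(t\,t'\,\ee^{-c(\zeta,\zeta')/2},\ \zeta+\zeta').
\]
Put $\iota(\zeta)=(\tau_\zeta^{-1},\zeta)$ for $\zeta\in P$, and
\begin{equation} \label{lagform}
\theta=\dd t+\tfrac12\,c(\dd\zeta,\zeta),\qquad
\sigma=\langle\dd\zeta\wedge\theta\rangle .
\end{equation}

\begin{prop} \label{lagexist}
The map $\iota$ is a homomorphism onto a discrete cocompact subgroup of $G$.
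With the form $\sigma$ and the action of $T$ on the first factor, $G/\iota(P)$
is a $T$-manifold. The action is free with Lagrangian orbits, and its list is
$(P,c,[\tau])$.
\end{prop}

\begin{proof}
Equation (\ref{tau}) says that $\iota$ is a homomorphism. Its image projects
isomorphically onto $P$, so it is discrete, and $G/\iota(P)$ is a principal
$T$-bundle over $\ft^*/P$. Right translation by $(t',\zeta')$ adds
$-\frac12c(\dd\zeta,\zeta')$ to $\dd t$ and adds the opposite form to
$\frac12c(\dd\zeta,\zeta)$. So $\theta$ and $\sigma$ descend to the quotient,
where $\theta$ is a connection with $\dd\theta=-c$.

The form $\sigma$ is non-degenerate because $(\dd\zeta,\theta)$ is a coframe.
It is closed because $\dd\sigma$ is the pullback of a $3$-form on $\ft^*$. It
vanishes on the orbits and has $\alpha=\dd\zeta$, so $\theta$ is adapted.
Finally, for $\zeta\in P$ the path $s\mapsto(1,s\zeta)$ is horizontal and ends
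at $(1,\zeta)=\tau_\zeta\cdot\iota(\zeta)$. Hence the holonomy is $\tau$.
\end{proof}

\section{Classification: symplectic orbits}

In this section $\st$ is non-degenerate, and we use the notation of
Section \ref{flat}.

\subsection{The monodromy invariant}

Let $S$ be a closed connected oriented surface of genus $g$. Let $S^\circ$ be
the complement of $m$ points $p_1,\dots,p_m$, and let
$\gamma_k\in H_1(S^\circ)$ be the class of a small positive loop around $p_k$.
The map $H_1(S^\circ)\to H_1(S)$ is onto. Its kernel is generated by the
$\gamma_k$, with the single relation $\sum\gamma_k=0$. A \emph{marking} is a
numbering of the points together with a tuple
\[
(e_1,\dots,e_{2g},\gamma_1,\dots,\gamma_m)
\]
in $H_1(S^\circ)$ such that the $e_i$ project to a symplectic basis of
$H_1(S)$. A marking generates $H_1(S^\circ)$.

For an orbisurface, the $p_k$ are the cone points, and we require their orders
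to satisfy $o_1\le\dots\le o_m$. The \emph{signature} is
$(g;\vec o)=(g;o_1,\dots,o_m)$. Let $\mathcal G$ be the group of integer
matrices
\[
\begin{pmatrix}A&0\\ C&D\end{pmatrix},\qquad A\in\mathrm{Sp}(2g,\Z),
\]
where $C$ is arbitrary and $D$ is a permutation matrix that preserves $\vec o$.
It acts from the right on rows of $2g+m$ elements of any abelian group. It
acts transitively on the markings: $A$ changes the symplectic basis, $C$
changes its lift to $H_1(S^\circ)$, and $D$ changes the numbering.

\begin{definition} \label{symlist}
A \emph{symplectic list} for $T$ consists of the following.
\begin{itemize}
\item[1)] Integers $(g;o_1,\dots,o_m)$ with $g,m\ge0$ and
$2\le o_1\le\dots\le o_m$.
\item[2)] A real number $\lambda>0$.
\item[3)] A non-degenerate antisymmetric bilinear form $\st$ on $\ft$.
\item[4)] The $\mathcal G$-orbit of a tuple
$\xi=(a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_m)\in T^{2g+m}$ in which $c_k$ has
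order $o_k$ and $c_1\cdots c_m=1$.
\end{itemize}
\end{definition}

The \emph{list of $M$} consists of the signature of $B$, the area $\int_B\nu$,
the form $\st$, and the set of tuples obtained by applying $\mu$ to all
markings of $B$. This set is exactly one $\mathcal G$-orbit. By Lemma
\ref{tube} and the relation $\sum\gamma_k=0$, we obtain a symplectic list. It
is invariant under isomorphisms.

This is the list used in \cite{Pe}. Indeed, the first orbifold homology of $B$
is $H_1(B^\circ)/\langle o_k\gamma_k\rangle$, and the $\gamma_k$ generate its
torsion. So the images of the $e_i$ are precisely the symplectic bases of the
free complements to the torsion.

\subsection{Uniqueness}

\begin{lemma} \label{surface}
Let $S$ and $S'$ be marked surfaces with the same $g$ and $m$. For each $k$,
let $F_k\colon(S,p_k)\to(S',p'_k)$ be a germ of an orientation preserving
diffeomorphism. Then there is an orientation preserving diffeomorphism
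$F\colon S\to S'$ which agrees with $F_k$ near $p_k$ and takes the marking of
$S$ to that of $S'$.
\end{lemma}

\begin{proof}
Every element of $\mathrm{Sp}(2g,\Z)$ is induced by an orientation preserving
diffeomorphism of the closed surface of genus $g$ \cite[Th.\,6.4]{FM}. So
there is such a map $F\colon S\to S'$ which matches the symplectic bases of
$H_1(S)$ and $H_1(S')$. Any two orientation preserving embeddings of $m$
disjoint disks in a connected surface are ambient isotopic
\cite[Ch.\,8, \S3]{Hi}. Hence we may assume that $F=F_k$ near $p_k$. Now
$F_*\gamma_k=\gamma'_k$, and $e'_i-F_*e_i$ is a combination of the $\gamma'_k$.

It remains to remove these differences. Let $\ell\subset S'$ be a simple
closed curve. Move it so that it passes through $p'_k$, and thicken it to an
annulus that contains no other $p'_j$. The two boundary curves of the annulus,
oriented like $\ell$, differ by $\pm\gamma'_k$ in $H_1(S'^\circ)$. So the
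product of opposite Dehn twists along them acts on $H_1(S'^\circ)$ by
\[
e\mapsto e\pm(e\cdot\ell)\,\gamma'_k ,
\]
and it is the identity near every $p'_j$. The classes of simple closed curves
generate $H_1(S')$, and the intersection form is unimodular. Composites of
these maps and their inverses therefore add arbitrary combinations of the
$\gamma'_k$ to the classes $F_*e_i$. Compose $F$ with a suitable one.
\end{proof}

\begin{prop} \label{symunique}
Two $T$-manifolds with the same symplectic list are isomorphic.
\end{prop}

\begin{proof}
Choose markings of $B$ and $B'$ which give the same tuple $\xi$. By Lemma
\ref{tube}, the $k$-th non-free orbits of $M$ and $M'$ have neighborhoods
isomorphic to the same $Y_{c_k}$. This gives local isomorphisms $\Phi_k$,
which cover area preserving germs $F_k$. Let $F\colon B\to B'$ be the map of
Lemma \ref{surface}.

The area forms $\nu$ and $F^*\nu'$ on $B^\circ$ define the same orientation.
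Their difference has compact support and integral zero, so it has a compactly
supported primitive. Moser's argument \cite{Mos} then gives a compactly
supported isotopy of $B^\circ$ that carries one form to the other. Thus we may
also assume that $F^*\nu'=\nu$.

Since $F$ matches the markings, $\mu'\circ F_*=\mu$. By Lemma \ref{transport},
$F$ lifts to a bundle isomorphism $\Phi\colon M^\circ\to M'^\circ$ with
$\Phi^*\theta'=\theta$. It is symplectic by (\ref{split}). Over a small
punctured disk around $p_k$, both $\Phi$ and $\Phi_k$ are lifts of $F$ that
preserve the connection, so they differ by a constant element of $T$. Hence
$\Phi$ extends to an isomorphism $M\to M'$.
\end{proof}

\subsection{Existence}

Given a symplectic list, choose a marked orbisurface $\Sigma$ of signature
$(g;\vec o)$, with a positive area form $\nu$ of total area $\lambda$. The
group $\Gamma=\pi_1^{\mathrm{orb}}(\Sigma)$ is the quotient of
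$\pi_1(\Sigma^\circ)$ by the relations $\delta_k^{o_k}=1$, where $\delta_k$ is
a loop around $p_k$; see \cite[\S2]{Sc}. Because $c_k^{o_k}=1$ and
$c_1\cdots c_m=1$, there is a unique homomorphism $f\colon\Gamma\to T$ which
takes the values $\xi$ on the marking. Let $\widetilde\Sigma$ be the orbifold
universal cover, and put
\begin{equation} \label{symmodel}
\widetilde\Sigma\times_\Gamma T=(\widetilde\Sigma\times T)/\!\sim\,,\qquad
(\delta y,\,t)\sim(y,\,f(\delta)\,t)\quad(\delta\in\Gamma).
\end{equation}

\begin{prop} \label{symexist}
With the form induced by $\nu+\st$ and the action of $T$ on the second factor,
$\widetilde\Sigma\times_\Gamma T$ is a $T$-manifold. Its orbits are symplectic
$2$-tori, and its list is the given one.
\end{prop}

\begin{proof}
Since $f(\delta_k)=c_k$ has order $o_k$, so does $\delta_k$. Hence each
component of $\widetilde\Sigma$ over a small disk around $p_k$ is a full
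$o_k$-fold orbifold chart, and $\widetilde\Sigma$ is a smooth surface. The
group $\Gamma$ acts properly on it, and the nontrivial stabilizers $\Gamma_y$
are the conjugates of the groups $\langle\delta_k\rangle$. On these $f$ is
injective. So $\Gamma$ acts freely and properly on $\widetilde\Sigma\times T$,
preserving $\nu+\st$, and the quotient is a connected symplectic manifold.

Its orbit space is $\Sigma$, so it is compact. The stabilizer of $[y,t]$ is
$f(\Gamma_y)$, which has order $o_k$ over $p_k$ and is trivial elsewhere. The
forms defined by (\ref{split}) are $\dd t$ and the given $\nu$. The horizontal
lift of a loop $\delta$ runs from $[y,1]$ to $[\delta y,1]=[y,f(\delta)]$, so
the holonomy is $f$.
\end{proof}

\section{The four dimensional classification}

\subsection{Classification statement}

\begin{theorem}[Pelayo] \label{main}
Let $T$ be a $2$-torus.
\begin{itemize}
\item[\rm i)] For every Lagrangian list (Definition \ref{laglist}), the space
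$(T\times\ft^*)/\iota(P)$ with the form {\rm(\ref{lagform})} is a compact
connected symplectic $4$-manifold. The action of $T$ on it is symplectic and
free, with Lagrangian orbits.
\item[\rm ii)] For every symplectic list (Definition \ref{symlist}), the space
$\widetilde\Sigma\times_\Gamma T$ of {\rm(\ref{symmodel})} is a compact
connected symplectic $4$-manifold. The action of $T$ on it is symplectic and
effective, and its orbits are symplectic $2$-tori.
\end{itemize}
In both parts the isomorphism class depends only on the list. Every compact
connected symplectic $4$-manifold $M$ with an effective symplectic action of
$T$ falls under exactly one of the following cases.
\begin{itemize}
\item[\rm 1)] $M$ is a symplectic toric manifold. Its momentum image, which is
defined up to translation, is a Delzant polygon and determines $M$ up to
isomorphism.
\item[\rm 2)] $M$ is isomorphic to $\T^2\times S^2$, where $\T^2=(\R/\Z)^2$,
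with a positive linear combination of the two standard area forms. For a
suitable basis $X_1,X_2$ of $T_{\Z}$, the circle generated by $X_1$ rotates
$S^2$ about its axis, and the circle generated by $X_2$ translates the first
coordinate of $\T^2$.
\item[\rm 3)] $M$ is isomorphic to the manifold of part {\rm i)} for a unique
Lagrangian list.
\item[\rm 4)] $M$ is isomorphic to the manifold of part {\rm ii)} for a unique
symplectic list.
\end{itemize}
\end{theorem}

\begin{remark} \label{repairs}
This is the theorem of Section 5.1 in the 2006 preprint of \cite{Pe}. We read
the block $D$ of $\mathcal G$ as a permutation matrix, as in the introduction
there, and we count only points of order at least $2$ as cone points. We have
made two repairs, without which the models are not defined.

In part i) the preprint names the cotangent form
$\langle\dd\zeta\wedge\dd t\rangle$. Right translation by $\iota(\zeta')$
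changes this form by $\frac12\langle\zeta',c\rangle$, so it descends only if
$c=0$. The form (\ref{lagform}) agrees with it in that case, and is the one
written down in Step 1 of the proof there.

In part ii) the preprint asks only that the order of $c_k$ be a multiple of
$o_k$, and then uses the homomorphism $f$. Under that hypothesis, $f$ exists
if and only if the order is exactly $o_k$ and $c_1\cdots c_m=1$. These
conditions also rule out the signatures $(0;o_1)$ and $(0;o_1,o_2)$ with
$o_1<o_2$, which the preprint excludes separately.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Parts i) and ii) are Propositions \ref{lagexist} and \ref{symexist}. These
also show that each model has the list from which it was built. Lists are
invariants, so Propositions \ref{lagunique} and \ref{symunique} show that two
models are isomorphic exactly when their lists agree. Now let $M$ be a
$T$-manifold.

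\medskip\noindent\textbf{Case 1: $\st=0$ and $P=0$.}
The map $\pi\colon M\to\Delta\subset\ft^*$ is a momentum map, and its image is
a Delzant polygon by Proposition \ref{convex}. It determines $M$ by
Proposition \ref{boundary}.

\medskip\noindent\textbf{Case 2: $\st=0$ and $P$ has rank $1$.}
By (\ref{cone}) the strip $\Delta$ has a primitive normal $X_1\in T_{\Z}$.
Complete it to a basis $X_1,X_2$, and use the coordinates
$\zeta_j=\langle\zeta,X_j\rangle$. After a translation,
\[
\Delta=\{0\le\zeta_1\le\lambda_1\},\qquad P=\Z\cdot(0,\lambda_2),
\]
with $\lambda_1,\lambda_2>0$. The product in 2), with a sphere of area
$\lambda_1$ and a torus of area $\lambda_2$, has the same pair $(\Delta,P)$.
By Proposition \ref{boundary} it is isomorphic to $M$.

\medskip\noindent\textbf{Case 3: $\st=0$ and $P$ has rank $2$.}
By Lemma \ref{holinv}, $M$ has a Lagrangian list. By Proposition
\ref{lagunique} it is isomorphic to the model with that list.

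\medskip\noindent\textbf{Case 4: $\st\ne0$.}
Then $M$ has a symplectic list. By Proposition \ref{symunique} it is
isomorphic to the model with that list.

\medskip
Conversely, the manifolds in 2), 3) and 4) satisfy the hypotheses of Cases 2,
3 and 4 respectively. On a toric manifold each $X_M$ vanishes at a maximum of
its Hamiltonian, so $\st=0$. The momentum map then descends to a primitive of
$\alpha$ on $B$, so $P=0$. Hence the four alternatives exclude one another.
\qed

\subsection{Corollaries}

\begin{proof}[Proof of Theorem \ref{sample}]
The action is Hamiltonian in case 1), and all stabilizers are finite in cases
3) and 4). Only case 2) remains.
\end{proof}

The other classification in \cite{Pe} requires no further argument.

\begin{cor}[Pelayo]
Let $T$ be a torus of dimension $2n-2$. Consider its effective symplectic
actions on compact connected symplectic $2n$-manifolds which have a symplectic
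orbit of dimension $2n-2$. Their isomorphism classes correspond bijectively to
the symplectic lists for $T$. If the action on $M$ is free, then $M$ is
equivariantly diffeomorphic to $M/T\times T$.
\end{cor}

\begin{proof}
The hypothesis says that $\st$ is non-degenerate. Sections \ref{flat} and 4
use only this and $\dim M-\dim T=2$, which proves the first assertion. If the
action is free, then $B=B^\circ$ and $H_1(B)$ is free abelian. So
$\mu(\ell)=\exp\int_\ell\beta$ for a closed $\ft$-valued $1$-form $\beta$ on
$B$. By (H1) the flat connection $\theta+\beta$ has trivial holonomy, and
Lemma \ref{transport} trivializes the bundle.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Be} Y. Benoist, Actions symplectiques de groupes compacts,
\emph{Geom. Dedicata} 89 (2002), 181--245.

\bibitem{BK} C. Bjorndahl and Y. Karshon, Revisiting Tietze--Nakajima: local
and global convexity for maps, \emph{Canad. J. Math.} 62 (2010), 975--993.

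\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive
Curvature}, Springer, 1999.

\bibitem{CDM} M. Condevaux, P. Dazord and P. Molino, G\'eom\'etrie du moment,
\emph{Travaux du S\'eminaire Sud-Rhodanien de G\'eom\'etrie I}, Lyon, 1988,
131--160.

\bibitem{De} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, \emph{Bull. Soc. Math. France} 116 (1988), 315--339.

\bibitem{Du} J.J. Duistermaat, On global action-angle coordinates,
\emph{Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{DK} J.J. Duistermaat and J.A.C. Kolk, \emph{Lie Groups}, Springer,
2000.

\bibitem{DP} J.J. Duistermaat and A. Pelayo, Symplectic torus actions with
coisotropic principal orbits, \emph{Ann. Inst. Fourier} 57 (2007), 2239--2327.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups},
Princeton University Press, 2012.

\bibitem{GS} V. Guillemin and S. Sternberg, A normal form for the moment map,
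in \emph{Differential Geometric Methods in Mathematical Physics}, Reidel,
1984, 161--175.

\bibitem{GS2} V. Guillemin and S. Sternberg, \emph{Symplectic Techniques in
Physics}, Cambridge University Press, 1984.

\bibitem{HS} A. Haefliger and \'E. Salem, Actions of tori on orbifolds,
\emph{Ann. Global Anal. Geom.} 9 (1991), 37--59.

\bibitem{HK} R. Henigman and Y. Karshon, Symplectic torus actions with
non-contractible orbits, arXiv:2607.21159.

\bibitem{Hi} M. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{KL} Y. Karshon and E. Lerman, Non-compact symplectic toric manifolds,
\emph{SIGMA} 11 (2015), 055.

\bibitem{LT} E. Lerman and S. Tolman, Hamiltonian torus actions on symplectic
orbifolds and toric varieties, \emph{Trans. Amer. Math. Soc.} 349 (1997),
4201--4230.

\bibitem{Ma} C.-M. Marle, Mod\`ele d'action hamiltonienne d'un groupe de Lie
sur une vari\'et\'e symplectique, \emph{Rend. Sem. Mat. Univ. Politec. Torino}
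43 (1985), 227--251.

\bibitem{Mo} M. Mol, On the classification of multiplicity-free Hamiltonian
actions by regular proper symplectic groupoids, arXiv:2401.00570.

\bibitem{Mos} J. Moser, On the volume elements on a manifold,
\emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{Pe} A. Pelayo, Symplectic actions of $2$-tori on $4$-manifolds,
\emph{Mem. Amer. Math. Soc.} 204 (2010), no. 959. Section references are to
the 2006 preprint, arXiv:math/0609848.

\bibitem{Pe2} A. Pelayo, Hamiltonian and symplectic symmetries: an
introduction, \emph{Bull. Amer. Math. Soc.} 54 (2017), 383--436.

\bibitem{Sch} G. Schwarz, Smooth functions invariant under the action of a
compact Lie group, \emph{Topology} 14 (1975), 63--68.

\bibitem{Sc} P. Scott, The geometries of $3$-manifolds,
\emph{Bull. London Math. Soc.} 15 (1983), 401--487.

\bibitem{Wh} H. Whitney, Differentiable even functions,
\emph{Duke Math. J.} 10 (1943), 159--160.

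\end{thebibliography}

\end{document}
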